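\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\tx}{\mathbin{\tilde\times}}
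\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{GKM realization for $T^2$-actions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goertsches, Konstantis and Zoller proved that a $3$-valent $T^2$-GKM graph comes from a rational GKM manifold if and only if its cohomology satisfies Poincar\'e duality. We solve the rational realization problem for unsigned $T^2$-GKM graphs of every higher valence. Such a graph is realizable if and only if it satisfies Poincar\'e duality and certain explicit localization sums are integral. The second condition is a finite check. It holds automatically if no two adjacent labels are both even, but it can fail already in dimension $8$.
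\end{abstract}

\tableofcontents

\section{Introduction}

GKM theory \cite{GKM} attaches a labelled graph to a torus action on a closed orientable manifold whose odd cohomology vanishes and whose orbits of dimension at most one form a finite union of $2$-spheres. The graph determines the rational cohomology of the manifold, much as a polytope does in toric geometry. Guillemin and Zara \cite{GZ} axiomatized these graphs, and the realization problem asks for the image of the map
\[
\{\text{GKM actions}\}\longrightarrow\{\text{abstract GKM graphs}\}.
\]

In dimension $6$ the answer is due to Goertsches, Konstantis and Zoller. By \cite[Theorem 1.1 (i)]{GKZ}, an effective $3$-valent $T^2$-GKM graph is realized by a simply-connected rational GKM manifold if and only if its cohomology satisfies Poincar\'e duality. The same authors later showed that for $T^2$-graphs of any valence, Poincar\'e duality is equivalent to orientability of the graph \cite{GKZo}. In higher dimensions, Zoller \cite{Zoller} treated realization by spaces that need not be manifolds. Certain flag bundles over polygons are realized in \cite{GKWZ}, and \cite{GKZsw} gives an obstruction to realization by \emph{integer} GKM manifolds in dimension $8$ and higher.

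In this paper we extend the rational realization theorem of \cite{GKZ} to all dimensions. As in \cite{GKZ}, graphs are unsigned and manifolds carry no additional structure. One new condition appears, which we now describe.

Regard the elements of $\ZZ^2$ as linear forms in $x_1,x_2$. Let $\Lambda\subset2\ZZ^2$ be a subgroup of finite index. For every class $\psi\in\ZZ^2/\Lambda$ with $2\psi\neq0$ choose a representative $\tilde\psi$, such that $\widetilde{-\psi}=-\tilde\psi$. For $0\neq\gamma\in\ZZ^2$ with class $\psi$ put
\[
\varphi_\Lambda(\gamma)=\begin{cases}
\gamma^{-1}\big(1+\sum_{k\geq1}a_k\gamma^{2k}\big)&\text{if }\psi=0,\\[2pt]
\sum_{k\geq0}a_{k,\psi}\,\gamma^{2k+1}&\text{if $\psi$ has order two},\\[2pt]
\sum_{k\geq0}a_{k,\psi}\,(\gamma-\tilde\psi)^k&\text{otherwise}.
\end{cases}
\]
The $a_k$ and $a_{k,\psi}$ are indeterminates, subject in the last case to $a_{k,-\psi}=(-1)^{k+1}a_{k,\psi}$. Thus $\varphi_\Lambda$ is an odd function. An orientation of a GKM graph $(\Gamma,\alpha)$ gives a sign $\epsilon(v)$ for every vertex, and we set
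\[
I_\Lambda(\Gamma)=\sum_{v}\epsilon(v)\prod_{e\ni v}\varphi_\Lambda(\alpha(e)).
\]
We call this series \emph{integral} if the coefficient of every monomial in the indeterminates lies in the subring $\Sym(\frac12\Lambda)\subset\ZZ[x_1,x_2]$ generated by $\frac12\Lambda$. We prove the following (cf.\ Proposition \ref{prop:necessary} and Theorems \ref{thm:closed} and \ref{thm:formal}).

\begin{thm}\label{thm:main}
For an abstract effective $n$-valent $T^2$-GKM graph $(\Gamma,\alpha)$ with $n\geq4$, the following are equivalent.
\begin{enumerate}
\item It is the GKM graph of a $2n$-dimensional rational GKM manifold.
\item It is the GKM graph of a closed orientable $T^2$-manifold, with no condition on the cohomology.
\item Its rational cohomology satisfies $2n$-dimensional Poincar\'e duality, and $I_\Lambda(\Gamma)$ is integral for every subgroup $\Lambda\subset2\ZZ^2$ containing the labels of two adjacent edges.
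\end{enumerate}
\end{thm}

Condition (iii) can be checked in finitely many steps (Proposition \ref{prop:finite}). For a large class of graphs, which includes all graphs with primitive labels, the $6$-dimensional criterion remains valid unchanged.

\begin{cor}\label{cor:odd}
Let $(\Gamma,\alpha)$ be as above, and assume that no two adjacent labels are both divisible by $2$. Then $(\Gamma,\alpha)$ is realizable by a rational GKM manifold if and only if its cohomology satisfies $2n$-dimensional Poincar\'e duality.
\end{cor}

The assumption on the labels cannot be dropped: Example \ref{ex} is a $4$-valent graph with six vertices that satisfies Poincar\'e duality and is not realizable.

Theorem \ref{thm:main} concerns rational realization only. In contrast to \cite{GKZ}, we do not prove that the realization can be chosen simply-connected. We make no claim about integer GKM manifolds, uniqueness, or tori of higher rank.

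As in \cite{GZ,GKZ}, the construction starts with a thickening $M$ of the graph of spheres. It is recalled in Section \ref{sec:prelim}, where we also show that (iii) is necessary. In Section \ref{sec:closed} we show that under (iii) the boundary of $M$ bounds an oriented manifold with finite isotropy groups. This is a $2$-primary problem, which we solve by comparing oriented and unitary bordism with the methods of Conner--Floyd \cite{CF,CF2} and Ossa \cite{Ossa}. In Section \ref{sec:formal} we change such a filling until the odd cohomology vanishes. That argument is modelled on rational surgery \cite{Sullivan} and on Kreck's modified surgery \cite{Kreck}. Its reference space is an analogue, for isotropy types, of Kazarian's classifying spaces of singularities \cite{Kazarian}.

Throughout, $T=T^2$, and manifolds and actions are smooth. Corners are smoothed tacitly. Cohomology is rational unless indicated otherwise. An action is \emph{almost free} if its isotropy groups are finite.

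\section{GKM graphs and localization}\label{sec:prelim}

\subsection{Graphs and their thickenings}

We identify $\hom(T,S^1)=H^2(BT;\ZZ)=\ZZ^2$. An abstract GKM graph is a finite connected $n$-valent graph $\Gamma$ without loops, with edge labels $\alpha(e)\in\ZZ^2/{\pm1}$. We fix a sign for each label. Adjacent labels must be linearly independent. Moreover, for every edge $e$ from $v$ to $w$ there must be a bijection $\nabla_e$ from the other edges at $v$ to the other edges at $w$ with
\[
\alpha(\nabla_ef)=\varepsilon_f\,\alpha(f)+k_f\,\alpha(e),\qquad\varepsilon_f=\pm1,\quad k_f\in\ZZ.
\]
We assume that $\Gamma$ is effective, i.e.\ that the labels at a vertex generate $\ZZ^2$. An \emph{orientation} is a choice of signs $\epsilon(v)$ with $\epsilon(w)=-\epsilon(v)\prod_f\varepsilon_f$ for every edge. The equivariant graph cohomology is
\[
A=\Big\{(p_v)\in\prod_v\QQ[x_1,x_2]\ \Big|\ \alpha(e)\text{ divides }p_v-p_w\text{ for every edge $e$ from $v$ to $w$}\Big\}.
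\]
It is free over $\QQ[x_1,x_2]$. The graph cohomology $A/(x_1,x_2)$ satisfies $2n$-dimensional Poincar\'e duality if and only if $\Gamma$ is orientable \cite[Theorem 1.1 and Remark 4.2]{GKZo}.

A closed connected orientable $T$-manifold \emph{has GKM graph} $\Gamma$ if its fixed points are isolated and its orbits of dimension at most one form the union of $2$-spheres encoded by $\Gamma$. It is a \emph{rational GKM manifold} if in addition its odd cohomology vanishes.

Let $U_v=\bigoplus_{e\ni v}\CC_{\alpha(e)}$. For each edge $e$ from $v$ to $w$, identify neighbourhoods of the punctured $e$-axes in $U_v$ and $U_w$ by
\[
(z_e,(z_f)_f)\longmapsto\big(1/\bar z_e,\ (z_f'\,(z_e/|z_e|)^{k_f})_f\big),
\]
where $z'_f$ is $z_f$ or $\bar z_f$ according to $\varepsilon_f$. The axes glue to a union of spheres $X_1$. Let $M$ be a compact regular neighbourhood of $X_1$ which is $T^n$-invariant in every chart. Orientations of $M$ correspond to orientations of $\Gamma$, and $\partial M$ is connected and almost free. Cutting along $|z_e|=1$ decomposes $M$ into pieces $M_v\subset U_v$. They meet in the manifolds $T\times_{K_e}D(U_e)$, where $K_e=\ker\alpha(e)$ and $U_e=\bigoplus_{f\neq e}\CC_{\alpha(f)}$.

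Every closed manifold with GKM graph $\Gamma$ contains a copy of $M$. Indeed, a neighbourhood of the spheres is obtained by gluing the $M_v$ with $K_e$-automorphisms of the $U_e$. As the identity component of $K_e$ fixes no nonzero vector of $U_e$, these automorphisms form a product of complex general linear groups, which is connected (cf.\ \cite[Section 5.1]{GKZ}).

From now on $\Gamma$ is oriented. We write
\[
m=n-1\geq3,\qquad d=2m,\qquad Q=\partial M/T.
\]
Then $Q$ is an oriented rational homology manifold of dimension $d-1$.

\begin{lem}\label{lem:filling}
We have $H^{even}(Q)=A/A^{\geq d}$. Let $P$ be a compact oriented almost free $T$-manifold with boundary $\partial M$, such that $H^*(P/T)$ restricts isomorphically onto $H^{even}(Q)$. Then $X=M\cup P$ is a rational GKM manifold with graph $\Gamma$.
\end{lem}

\begin{proof}
The Mayer--Vietoris sequence gives $H_T^{even}(M)=A$. Apply the Thom isomorphism to the fixed points and to their complement in $X_1$. It shows that $H^*_T(M,\partial M)$ is even and vanishes below degree $d$, and that in degree $d$ it is spanned by the Thom classes of the spheres. These classes are independent in $A$, because at each vertex the $n$ polynomials $\prod_{f\neq e}\alpha(f)$ are independent. Hence $H^k_T(M)\to H^k(Q)$ is bijective for $k<d$ and for all odd $k$. The Mayer--Vietoris sequence of $X$ now gives $H_T^*(X)=A$. This module is free and even, so $H^{odd}(X)=0$.
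\end{proof}

\subsection{The integrality condition}

For a finite subgroup $H\subset T$ let $\Lambda_H\subset\ZZ^2$ be the group of characters that are trivial on $H$. Then $\ZZ^2/\Lambda_H$ is the character group of $H$. We call its elements of order two \emph{real}. There are three of them if $\Lambda_H\subset2\ZZ^2$, and at most one otherwise.

An \emph{$H$-datum} is a compact $T$-manifold $N$ with trivial $H$-action, together with an equivariant vector bundle $\nu$ with $\nu^H=0$. It is \emph{oriented} if the total space of $\nu$ is. The $H$-fixed set $X^H$ of a $T$-manifold, with its normal bundle, is an example.

Let $\Lambda=\Lambda_H\subset2\ZZ^2$ and let $(N,\nu)$ be oriented. Split $\nu$ into real bundles $\nu_\chi$ for the real characters and complex bundles $\nu_\psi$, one for each remaining pair $\pm\psi$. Let $\mathbf p$ be the multiplicative class with series $1+\sum a_kt^{2k}$. Multiply $\mathbf p(TN)$ by the multiplicative classes of the $\nu_\chi$ and $\nu_\psi$ given by the last two series in the definition of $\varphi_\Lambda$. (If some $\nu_\chi$ has odd rank, there are no $T$-fixed points and we take zero.) If $\partial N$ has no $T$-fixed points, let $I(N,\nu)$ be the sum of the contributions of the components of $N^T$ to the Atiyah--Bott--Berline--Vergne formula for this equivariant class. Thus $I(M^H)=I_\Lambda(\Gamma)$.

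\begin{prop}\label{prop:necessary}
If $N$ is closed, then $I(N,\nu)$ is integral. In particular, (ii) implies (iii) in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
The quotient $T'$ of $T$ with character group $\frac12\Lambda$ acts on $N$, on the $\nu_\chi$, and on the $\nu_\psi\otimes\CC_{-\tilde\psi}$. Each coefficient of our class is the Euler class of $\bigoplus\nu_\chi$ times an integer polynomial in the Pontryagin classes of $TN$ and the $\nu_\chi$ and the Chern classes of the $\nu_\psi\otimes\CC_{-\tilde\psi}$. The Euler class has coefficients in the integral orientation system of $N$. So the integral over $N$ lies in $H^*(BT';\ZZ)=\Sym(\frac12\Lambda)$. By localization on the orientation cover it equals the corresponding coefficient of $I(N,\nu)$.
\end{proof}

\begin{prop}\label{prop:finite}
If $\Lambda$ does not contain two adjacent labels, then $I_\Lambda(\Gamma)$ is integral. Integrality for all $\Lambda$ can be checked on a finite, explicit set of sums.
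\end{prop}

\begin{proof}
A vertex without labels in $\Lambda$ has an integral contribution. Suppose that $\alpha(e)$ is the only label in $\Lambda$ at the two ends of $e$. Then these ends contribute
\[
\pm\varphi_\Lambda(\alpha(e))\Big(\prod_{f\neq e}\varphi_\Lambda(\alpha(f))-\prod_{f\neq e}\varphi_\Lambda\big(\alpha(f)+\varepsilon_fk_f\alpha(e)\big)\Big),
\]
and the bracket is divisible by $\alpha(e)$ over $\Sym(\frac12\Lambda)$.

Only finitely many $\Lambda$ remain. For each of them, and each $H$-representation occurring at a vertex, we have to test the monomials in at most $n$ Pontryagin and Chern classes. Such a class is a tuple $c=(c_v)$ with entries in $\Sym(\frac12\Lambda)$, and $\prod_v(c-c_v)=0$. So exponents smaller than the number of vertices suffice.
\end{proof}

\begin{ex}\label{ex}
Take a triangle with labels $(1,2),(2,1),(1,-1)$ and a second one with the reflected labels $(1,-2),(2,-1),(1,1)$. Join each vertex of the first triangle to the corresponding vertex of the second by two edges, labelled $(2,0)$ and $(0,2)$. Since $(p,-q)\equiv(p,q)$ modulo $(0,2)$ and $(p,-q)\equiv-(p,q)$ modulo $(2,0)$, this is an effective $4$-valent GKM graph. It is oriented by giving the two triangles opposite orientations, so it satisfies Poincar\'e duality. For $\Lambda=2\ZZ^2$ the coefficient of $a_{0,(1,0)}a_{0,(0,1)}$ in $I_\Lambda(\Gamma)$ is
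\[
\pm\frac{(x_1+2x_2)(2x_1+x_2)-(x_1-2x_2)(2x_1-x_2)}{4x_1x_2}=\pm\frac52 .
\]
Hence the graph is not realizable.
\end{ex}

\section{Realization by closed manifolds}\label{sec:closed}

\begin{thm}\label{thm:closed}
If $I_\Lambda(\Gamma)$ is integral for all $\Lambda$, then $\partial M$ bounds an oriented almost free $T$-manifold.
\end{thm}

\subsection{The strategy}

In this section actions need not be effective. A $T$-manifold $P$ is \emph{unitary} if some $TP\oplus\RR^a$ carries an invariant complex structure. The proof has three steps.
\begin{enumerate}
\item The manifold $\partial M$ is a union of unitary pieces and of cylinders along which one line bundle is conjugated. The cylinders define a class $z$ in a unitary bordism group.
\item Orientation reversing involutions allow us to disregard multiples of complex manifolds of odd complex dimension.
\item After this reduction, the part of $z$ belonging to its largest isotropy group is a cycle in a Koszul complex. We show that it can be removed if the localization sums are integral, and conclude by induction.
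\end{enumerate}
We use the following classical results. Here $\fN_*$ is the unoriented bordism ring, a polynomial ring over $\ZZ_2$.
\begin{enumerate}[label=(B\arabic*)]
\item A closed odd-dimensional unitary $T$-manifold with an equivariant complex vector bundle bounds a unitary $T$-manifold over which the bundle extends; see \cite{Loeffler} and \cite[\S5]{Comezana}.
\item Every torsion class in $\Omega_*^{SO}$, in particular every class of odd degree, contains a manifold with an orientation reversing involution \cite{Rosenzweig}.
\item The group $MU_*$ is generated by nonsingular projective varieties $V$ defined over $\RR$. Their real loci generate $\fN_*$, and $[V]=[V(\RR)]^2$ in $\fN_*$; see \cite{Milnor,CF}.
\item If the fixed set $F$ of an involution on a closed $2k$-manifold has constant dimension $k$, then the involution is unorientedly bordant to the flip on $F\times F$ \cite{KS}. In particular, its fixed datum is bordant to $(F,TF)$.
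\end{enumerate}

\subsection{Unitary bordism and cylinders}

The \emph{type} of a point is the pair $(H,V)$ of its isotropy group and the nontrivial part of its isotropy representation. Let $\delta(H)$ be the largest integer with $\Lambda_H\subset\delta(H)\ZZ^2$. We order the finite subgroups of $T$ totally, refining the lexicographic order of the pairs $(|H|,\delta(H))$.

The bordism groups of manifolds with isotropy groups $\leq H$ and $<H$ are related by the Conner--Floyd exact sequence \cite{CF2}. Its third term is the bordism group of closed $H$-data with free $T/H$-action. A nullbordism of $P^H$ is used by attaching its disc bundle to $P\times I$, which creates no new types.

Let $\cA$ be the bordism group of closed oriented almost free $T$-manifolds of odd dimension, with almost free bordisms. After inverting $2$, the third terms for oriented bordism are the oriented bordism groups of spaces $B(T^2\times\prod O(k_\chi)\times\prod U(k_\psi))$, twisted by the determinant. They vanish if some $k_\chi$ is odd and are even otherwise. So $\cA$ is a $2$-primary torsion group.

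\begin{lem}\label{lem:lifts}
Every nonzero class of $\Lambda_H/2\Lambda_H$ contains the first vector of a basis $y_1,y_2$ of $\Lambda_H$ with the following property. Every character $\psi\neq0$ of $H$, except possibly the class of $y_1/2$, has a representative $u$ such that $\ker y_1\cap\ker u$ is finite and $<H$. For at least one of the three classes there is no exception.
\end{lem}

\begin{proof}
Put $\delta=\delta(H)$. In suitable coordinates $\Lambda_H=\langle(a,0),(0,\delta)\rangle$ with $\delta\mid a$. Take for $y_1$ one of $(0,\delta)$, $(a,\delta)$, $(a,2\delta)$. Then $y_1=\delta'y_0$ with $y_0$ primitive and $\delta'\in\{\delta,2\delta\}$, and $\delta'=\delta$ for the first choice. Choose $u=\theta y_2+\theta'y_1$ with rational $0<\theta\leq1$ and $0\leq\theta'<1$. The group $H'=\ker y_1\cap\ker u$ has order $\theta|H|$. If $\theta=1$, then $u=y_2+wy_0$ with an integer $0<w<\delta'$. The case $w=\delta$ is the exception. Otherwise $\delta(H')$ divides $\delta'$ and is not a multiple of $\delta$, so $\delta(H')<\delta$.
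\end{proof}

A \emph{$k$-structure} on $P$ is an isomorphism $TP\oplus\RR^a\cong\xi\oplus L_1\oplus\dots\oplus L_k$, where $\xi$ is a complex $T$-vector bundle and the $L_i$ are complex $T$-line bundles. Let $\Omega^k$ be the bordism group of closed almost free $T$-manifolds with a $k$-structure. Let $F_H\Omega^k$ be the version with isotropy groups $\leq H$.

\begin{lem}\label{lem:unitary}
\begin{enumerate}
\item A closed odd-dimensional almost free manifold with a $k$-structure bounds one in which no new types occur.
\item The $F_H\Omega^k$ form a filtration of $\Omega^k$. Its quotients are sums of modules
\[
MU_*\Big(B(T/H)\times\prod_{\psi\neq0}BU(k_\psi)\times(\CP^\infty)^k\Big).
\]
\item The $MU_*$-module $\Omega^k$ has a basis, compatible with the filtration, of \emph{standard manifolds}
\[
S(\CC_{y_1}^i)\times S(\nu\oplus\CC^j_{y_2}).
\]
Here $\nu$ is a sum of line bundles over a product of projective spaces with trivial action. The $k$-structure extends over the disc bundle of either factor.
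\end{enumerate}
\end{lem}

\begin{proof}
After tensoring with characters of $T$, the isotypic summands of all bundles on $P^H$ descend to $P^H/T$. So the third terms of the Conner--Floyd sequences are the modules in (ii). They are free and even, which gives (i) and (ii). For (iii) choose $y_1,y_2$ as in Lemma \ref{lem:lifts}, without exception. Let $\nu$ be an exterior sum of bundles $\cO(1)\otimes\CC_u$, with $u$ as in that lemma. Let each $L_l$ be one of these summands, or the bundle $\cO(1)$ of a further factor of the base. The resulting manifolds have isotropy groups $\leq H$, and their $H$-data form the usual basis of the modules in (ii). This way of closing up a datum is Ossa's \cite{Ossa}.
\end{proof}

Let $\cR$ be the bordism group of odd-dimensional oriented almost free $T$-manifolds with a unitary structure on the boundary. By Lemma \ref{lem:unitary} (i) the sequence
\[
0\longrightarrow\cA\longrightarrow\cR\overset{\partial}{\longrightarrow}\Omega^0
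\]
is exact. For $z=[Z]\in\Omega^1$ let $cz$ be the class obtained by conjugating the line bundle. This reverses the orientation. So $Z\times I$ defines an element $\cyl(z)\in\cR$. Its boundary $\Delta z$ is the unitary class underlying $z+cz$. The same operation on either line bundle gives two maps $\Delta_1,\Delta_2\colon\Omega^2\to\Omega^1$.

\begin{lem}\label{lem:cyl}
We have $\cyl\circ\, c=\cyl$ and $\cyl\circ\,\Delta_1=\cyl\circ\,\Delta_2$. The class $[\partial M]$ lies in the image of $\cyl$.
\end{lem}

\begin{proof}
For the first identity flip the interval. The two sides of the second one consist of the same four ends, joined by cylinders in two different ways. The product with a saddle is a bordism between them. Finally, the pieces $\partial M\cap M_v$ are unitary, so they vanish in $\cR$. What remains are the cylinders over the manifolds $T\times_{K_e}S(U_e)$. The two structures on such a manifold are sums of line bundles, including trivial ones, and they differ by conjugating some summands. Do this one summand at a time.
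\end{proof}

\subsection{Caps}

\begin{lem}\label{lem:blowup}
If a closed almost free $T$-manifold bounds a compact $T$-manifold, then it bounds an almost free one. Here orientations are disregarded.
\end{lem}

\begin{proof}
Take the real blow-up of the nullbordism along its $T$-fixed set. A representation of a torus without fixed vectors has no invariant real line, so no fixed points remain. The fixed sets of the circle subgroups are now disjoint, and we blow them up as well.
\end{proof}

Let $P$ be a closed even-dimensional unitary almost free $T$-manifold. By Lemma \ref{lem:unitary} it bounds a unitary $T$-manifold $\hat P$. We call an unoriented almost free nullbordism $B$ of $P$ \emph{admissible} if $B\cup\hat P$ bounds a $T$-manifold. By (B1) this does not depend on $\hat P$. By Lemma \ref{lem:blowup}, any two admissible nullbordisms are almost freely bordant relative to $P$.

Suppose that $P=P_1\times P_2$, where both factors bound unitary $T$-manifolds, and that $\iota$ is a free equivariant involution of $P_2$. Then the mapping cylinder of $P\to P/\iota$ is admissible, because its union with $P_1\times\hat P_2$ is a product with $P_1$. This applies to the two antipodal maps of a standard manifold. Hence admissible nullbordisms always exist.

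Let $\tau$ be a closed oriented manifold with an orientation reversing involution $\rho$ and trivial $T$-action. For a manifold $B$ with orientation cover $\tilde B$, the manifold $\tau\tx B=\tau\times_{\ZZ_2}\tilde B$ is oriented. If $B$ is admissible for $P$, we call $\langle\tau,P\rangle=\tau\tx B$ a \emph{cap}. Its boundary is $\tau\times P$. By (B2) we conclude:
\begin{equation}\label{eq:wu}
[\beta\times P]=0\in\cA\quad\text{for every closed oriented manifold $\beta$ of odd dimension.}
\end{equation}

A priori the cap depends on $\rho$, and we have to control this dependence.

\begin{defn}
An even-dimensional pair $(\tau,\rho)$ is \emph{negligible} if $\tau$ bounds an oriented manifold $\beta$ and the closed manifold $(\beta\times P)\cup\langle\tau,P\rangle$ is zero in $\cA$ for all $P$.
\end{defn}

By \eqref{eq:wu} the choice of $\beta$ is irrelevant. It suffices to test standard manifolds $P$. Sums and negatives of negligible pairs are negligible. So are equivariant boundaries $\partial(\beta,\rho)$, as $\beta\tx B$ shows.

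\begin{lem}\label{lem:negligible}
\begin{enumerate}
\item If $\rho_1,\rho_2$ are commuting orientation reversing involutions of $\tau$, then the difference $(\tau,\rho_1)-(\tau,\rho_2)$ is negligible.
\item If the fixed datum of $\rho$ is unorientedly nullbordant, then $(\tau,\rho)$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
Let two commuting orientation reversing equivariant involutions generate a free $\ZZ_2^2$-action on an almost free $T$-manifold $Z$. Then the union of their mapping cylinders bounds the oriented manifold $Z\times_{\ZZ_2^2}D^2$, where the generators act on $D^2$ by the coordinate reflections. Let $\iota_1,\iota_2$ be the antipodal maps of a standard manifold $P$. For (i), apply this remark to $\rho_1\iota_1$ and $\rho_2\iota_2$ on $\tau\times P$.

In (ii) the normal bundles $\nu$ have odd rank and oriented total space. Let $(F',\nu')$ be an unoriented nullbordism of the fixed datum. Replacing $\nu'$ by $\nu'\otimes\det(\nu'\oplus TF')$ makes it oriented. So we may assume that $\rho$ is free. Let $\beta$ be the mapping cylinder of $\rho$ and apply the remark to $\rho$ and $\rho\iota_1$.
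\end{proof}

We call $(\tau,\rho)$ \emph{special} if it is a disjoint union of pairs $\pm(V\times V',\conj\times\id)$, with $V,V'$ as in (B3) and $\dim_\CC V$ odd.

\begin{lem}\label{lem:special}
A special pair whose underlying manifold bounds is negligible.
\end{lem}

\begin{proof}
The fixed datum of $\conj\times\id$ is $(V(\RR),TV(\RR))\times V'$. By Lemma \ref{lem:negligible} (ii) and (B3), the class of the pair modulo negligible ones is a biadditive function $\{a,a'\}$ of the classes $a=[V(\RR)]$ and $a'=[V'(\RR)]$ in $\fN_*$. By Lemma \ref{lem:negligible} (i),
\[
\{a,ba'\}=\{ab,a'\}\ \text{ if $\deg b$ is even},\qquad\{a,ba'\}=\{b,aa'\}\ \text{ if $\deg b$ is odd}.
\]
Applied to monomials in polynomial generators of $\fN_*$, these rules show that $\sum\{a_i,a_i'\}$ depends only on $\sum a_ia_i'$. The underlying manifold has the class $(\sum a_ia'_i)^2$, and $\fN_*$ is a domain.
\end{proof}

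Let $\cJ\subset MU_*$ be the ideal generated by the classes of odd complex dimension. The quotient $MU_*/\cJ$ is polynomial, with one generator in each degree $4k$, and it is detected by Pontryagin numbers. Hence $\cJ$ contains the kernel of $MU_*\to\Omega^{SO}_*$.

\begin{prop}\label{prop:cap}
There is a homomorphism $\capp\colon\cJ\Omega^0\to\cR$ with $\partial\circ\capp=\id$ and
\[
\capp(a\times P)=(\beta\times P)\cup\langle\tau,P\rangle.
\]
Here $(\tau,\rho)$ is any pair that is special up to a negligible pair, and $\beta$ is any oriented bordism from $a\in\cJ$ to $\tau$. The image of $\capp$ contains $\cyl(\cJ\Omega^1)$. It also contains all products $\beta\times P$, where $\beta$ is an odd-dimensional oriented manifold with unitary boundary.
\end{prop}

\begin{proof}
Every $a\in\cJ$ is represented by a special pair. The formula is independent of all choices by Lemma \ref{lem:special} and \eqref{eq:wu}. It is $MU_*$-balanced, and $\cJ\otimes_{MU_*}\Omega^0=\cJ\Omega^0$ because $\Omega^0$ is free. The products $\beta\times P$ are the case $\tau=\emptyset$. Finally, every $[Z]\in\Omega^1$ bounds a $T$-manifold $\hat Z$ with a $1$-structure. The union of $Z\times I$, $\hat Z$ and $c\hat Z$ is a double. So $Z\times I$ is admissible for $\Delta Z$, and $\cyl(\tau\times Z)=\langle\tau,\Delta Z\rangle$ for special $\tau$.
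\end{proof}

For the rest of this section all bordism groups are localized at $2$. Let $\cN\subset\Omega^1$ be the preimage under $\cyl$ of the image of $\capp$. That image meets $\cA$ trivially. It therefore suffices to show that $\cyl(z)=[\partial M]$ implies $z\in\cN$.

\subsection{Leading terms}

Fix $H$ and a basis $y_1,y_2$ of $\Lambda_H$. Put
\[
\cO=\ZZ_{(2)}[y_1,y_2],\qquad\cE=\cO[\tfrac1{y_1y_2}]\big/\big(\cO[\tfrac1{y_1}]+\cO[\tfrac1{y_2}]\big).
\]
The $\cO$-module $\cE$ is $H_*(B(T/H);\ZZ_{(2)})$, so it does not depend on the basis. Multiplication by a primitive vector of $\Lambda_H$ is surjective on it. Tensor products with $\cE$ are over $\cO$.

For each real character $\chi$ let $y_\chi\in\Lambda_H$ be the vector from Lemma \ref{lem:lifts} for which $\tilde\chi=y_\chi/2$ represents $\chi$. For the other characters choose representatives with $\widetilde{-\psi}=-\tilde\psi$. If $H$ acts on a line bundle by $\psi$ and $t$ is its equivariant Chern class, then $s=t-\tilde\psi$ is an integral $T/H$-equivariant class. Define a basis of $\cO[s]$ by $q_{k,\psi}=s^k$ if $\psi$ is not real, and by
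\[
q_{2j,\chi}=\big(s(s+y_\chi)\big)^j,\qquad q_{2j+1,\chi}=s\,q_{2j,\chi}
\]
if $\chi$ is real. Let $\cK_0$ be the polynomial ring over $\cO$ in the $a_k$ and in variables $b_{k,\psi}$ with $\psi\neq0$. Let $\tilde\cK_1$ be the free $\cK_0$-module on symbols $e_{k,\psi}$, for all $\psi$.

To a unitary $H$-datum $(N,\nu)$ we assign the class $\mathbf c=\mathbf p(TN)\prod\big(\sum_kb_{k,\psi}q_{k,\psi}(s)\big)$, where the product is over the Chern roots of $\nu$. For a $1$-structure, the distinguished line bundle contributes the factor $\sum_ke_{k,\psi}q_{k,\psi}(s)$ instead. The \emph{leading term} of a manifold $P$ with isotropy groups $\leq H$ is
\[
\sum_{i,j\geq0}y_1^{-i-1}y_2^{-j-1}\int_{P^H/T}\mathbf c\,y_1^iy_2^j .
\]
The number $\int\mathbf p$ of $\CP^{2k}$ is $(2k+1)a_k$ modulo decomposables. So $\int\mathbf p$ identifies $MU_*/\cJ$ with $\ZZ_{(2)}[a_1,a_2,\dots]$. By Lemma \ref{lem:unitary} (ii), the leading term is then a surjection
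\[
F_H\Omega^1\longrightarrow\tilde\cK_1\otimes\cE\qquad\text{with kernel }F_{<H}\Omega^1+\cJ F_H\Omega^1.
\]
The analogous statements hold for $\Omega^0$ and $\Omega^2$.

Conjugation sends $t$ to $-t$, so on leading terms
\[
ce_{k,\psi}=(-1)^ke_{k,-\psi}\ \ (2\psi\neq0),\qquad ce_{2j,\chi}=e_{2j,\chi}-y_\chi e_{2j+1,\chi},\qquad ce_{2j+1,\chi}=-e_{2j+1,\chi}.
\]
For $\psi\neq0$ the map $\Delta$ is $1+c$ followed by $e\mapsto b$. For $\psi=0$ conjugation reverses the orientation of $P^H/T$, so $\Delta e_{k,0}=0$.

Let $\cK_1\subset\tilde\cK_1$ be spanned by the $e_{2j,\chi}$ and by the $e_{k,\psi}$ for one member $\psi$ of each pair $\psi\neq-\psi$. A complement $\cK_1'\subset\ker\Delta$ is spanned by the $e_{k,0}$, the $e_{2j+1,\chi}$ and the $(1-c)e_{k,\psi}$ with $2\psi\neq0$. The map $\Delta\colon\cK_1\to\cK_0$ is the start of the Koszul complex $\cK_*$ on the elements
\begin{equation}\label{eq:rel}
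b_{k,\psi}+(-1)^kb_{k,-\psi},\qquad2b_{2j,\chi}-y_\chi b_{2j+1,\chi}.
\end{equation}
We call the leading terms of elements of $\cN\cap F_H\Omega^1$ \emph{removable}.

\begin{lem}\label{lem:trivial}
The elements of $\cK_1'\otimes\cE$ and the boundaries in $\cK_1\otimes\cE$ are removable.
\end{lem}

\begin{proof}
The terms with $e_{k,0}$ are leading terms of sums of products $(\CP^l,\cO(1))\times P$ with trivial action on $\CP^l$. Their cylinders are of the form $\beta\times P$. The other elements of $\cK_1'\otimes\cE$ lie in the image of $1-c$, because $y_\chi$ acts surjectively on $\cE$. Koszul boundaries lie in the image of $\Delta_1-\Delta_2$. Now use Proposition \ref{prop:cap} and Lemma \ref{lem:cyl}.
\end{proof}

Let $\pi$ be the $\cO$-algebra map from $\cK_0$ to a polynomial ring over $\cO[\frac12]$ that fixes the $a_k$ and sends
\[
b_{k,\psi}\mapsto a_{k,\psi}\ \ (2\psi\neq0),\qquad b_{2j,\chi}\mapsto\tfrac12y_\chi a'_{j,\chi},\qquad b_{2j+1,\chi}\mapsto a'_{j,\chi}.
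\]
It kills the elements \eqref{eq:rel}. It turns the factor of $\mathbf c$ for a real character into $\sum_ja'_{j,\chi}\,t\,(t^2-\tilde\chi^2)^j$. Over $\cO'=\ZZ_{(2)}[y_1/2,y_2/2]$, this differs from $\sum_ja_{j,\chi}t^{2j+1}$ by a unitriangular substitution.

\begin{lem}\label{lem:algebra}
Let $\zeta\in\cK_1\otimes\cE$ be a cycle. Lift it to $w\in\cK_1[\frac1{y_1y_2}]$ and write $\Delta w=g_1+g_2$ with $g_i\in\cK_0[\frac1{y_i}]$. If there are three real characters, assume that $\pi(g_1)$ has coefficients in $\cO'$. Then $\zeta$ is the sum of a boundary and of elements
\begin{equation}\label{eq:syz}
\mu\,(b_{2k,\chi}e_{2j,\chi}-b_{2j,\chi}e_{2k,\chi})\otimes\eta,\qquad\mu\in\cK_0,\quad\eta\in\cE,\quad y_\chi\eta=0.
\end{equation}
\end{lem}

\begin{proof}
Let $y$ be the product of the $y_\chi$. After inverting $y$, the elements \eqref{eq:rel} are part of a system of polynomial generators. So $H_1(\cK_*)$ is $y$-power torsion. Any $y$-power torsion module is annihilated by $\otimes\,\cE$. It follows that
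\[
H_1(\cK_*\otimes\cE)=\Tor_1^\cO(\cS,\cE),\qquad\text{where }\cS=\cK_0/\Delta\cK_1.
\]
We compute $\Tor$ with the \v Cech resolution of $\cE$. Let $\cS'=\pi(\cK_0)$. Then $\Tor_1(\cS',\cE)=(\cS'[\frac1{y_1}]\cap\cS'[\frac1{y_2}])/\cS'$, and the image of $\zeta$ in this group is $\pm\pi(g_1)$.

We first show that $\pi(g_1)\in\cS'$. Put $I_\chi=(2,y_\chi)$ and $\fm=(2,y_1,y_2)$. Consider a monomial that has degree $i_\chi$ in the variables $a'_{j,\chi}$, and let $N=\sum i_\chi$. Its coefficients in $\cS'$ form the module $2^{-N}\prod I_\chi^{i_\chi}$. Let $2^{-N}q$ be its coefficient in $\pi(g_1)$. Then $q\in\cO$. Moreover $q\in\bigcap I_\chi^{i_\chi}$, since the powers of $I_\chi$ are primary and $I_\chi$ does not contain both $y_1$ and $y_2$. This suffices if there is at most one real character. Otherwise our assumption says that $q\in\fm^N$, and we use
\begin{equation}\label{eq:ideals}
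\fm^{N'}\cap\bigcap I_\chi^{i_\chi}=\fm^{N'-N}\prod I_\chi^{i_\chi}\qquad\text{for }N'\geq N.
\end{equation}
(Compare \cite{CH} for ideals of linear forms over a field.) We prove \eqref{eq:ideals} by induction on $N'$. We may assume that $r\geq1$ of the exponents are positive. The $y_\chi$ are pairwise independent modulo $2$, so an element of the left side is divisible by $\prod y_\chi^{i_\chi}$ modulo $2$. After subtracting an element of the right side it becomes $2q'$. Here $q'$ lies in the left side for the exponents $N'-1$ and $\max(i_\chi-1,0)$. It remains to observe that $2\fm^{r-1}$ lies in the product of any $r$ distinct ideals $I_\chi$.

So $\zeta$ comes from $\Tor_1(\cT,\cE)$, where $\cT=\ker(\cS\to\cS')$. Let $\cT'\subset\cT$ be the ideal generated by the minors $b_{2j,\chi}b_{2k+1,\chi}-b_{2k,\chi}b_{2j+1,\chi}$. By the Segre relations, the summand of $\cS/\cT'$ belonging to the monomial above is $\bigotimes_\chi\Sym^{i_\chi}I_\chi=\bigotimes_\chi I_\chi^{i_\chi}$. It maps to the product of these ideals by multiplication. This map is an isomorphism away from $y_1=y_2=0$, where locally at most one $I_\chi$ is a proper ideal. Hence $\Tor_1(\cT/\cT',\cE)=0$, and $\zeta$ comes from $\Tor_1(\cT',\cE)$.

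Finally, $y_\chi$ times the minor equals $\Delta(b_{2k,\chi}e_{2j,\chi}-b_{2j,\chi}e_{2k,\chi})$. So $\cT'$ is a quotient of a sum of modules $\cK_0/y_\chi$, with kernel annihilated by $y$. The induced map on $\Tor_1(-,\cE)$ is therefore surjective. Its image consists of sums of the classes \eqref{eq:syz}.
\end{proof}

\subsection{Mapping tori}

\begin{prop}\label{prop:tori}
The elements \eqref{eq:syz} are removable.
\end{prop}

\begin{proof}
Take the basis of Lemma \ref{lem:lifts} with $y_1=y_\chi$. We first construct manifolds with an action of $\{\pm1\}$, and then of $S^1$, on which $T$ acts through $\tilde\chi$. We drop the index $\chi$.

\emph{Step 1: a mapping torus.} For $j\geq1$ let $A_j$ be the fixed datum of the involution of $\CP^{2j+1}$ that changes the sign of one coordinate. It consists of $(\CP^{2j},\cO(1))$ and a point. Let $A_0$ be a point with normal space $\CC$. Each $A_j$ has odd total complex dimension, so its conjugation reverses the orientation. The mapping cylinder of the conjugation is thus an oriented datum with unitary boundary $2A_j$. Conjugating one line bundle at a time, we write it as $\cyl(A_j')$. In terms of characteristic numbers,
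\[
A_j=b_{2j}+\sum_{i<j}\mu_{ji}b_{2i},\qquad A_j'=e_{2j}+\sum_{i<j}\mu_{ji}e_{2i}+(\text{terms with }e_{l,0}),
\]
with the same coefficients $\mu_{ji}$ in both sums. Up to terms with $e_{l,0}$, the elements $\sigma_{jk}=A_kA_j'-A_jA_k'$ therefore generate the same module as the $b_{2k}e_{2j}-b_{2j}e_{2k}$. Gluing the ends of the two cylinders shows that $\cyl(\sigma_{jk})$ is the mapping torus of the conjugation on $A_j\times A_k$.

For $0<j<k$ let $Y=\CP^{2j+1}\times\CP^{2k+1}$. For $j=0<k$ let $Y=\mathbb P(\cO^{2k+1}\oplus\cO(1))\to\CP^1$, and lift the rotation of $\CP^1$ to $\cO(1)$ with weights $0$ and $1$. In both cases $Y$ has even complex dimension and carries a circle action that is inverted by conjugation. The involution $h$ in this circle has fixed datum $A_j\times A_k$, together with $A_0\times\CP^{2k+1}$ if $j=0$. The extra component only contributes terms with $e_{l,0}$ and multiples of $\cJ$. Let $\sigma$ denote $\sigma_{jk}$ plus this contribution. The oriented manifold
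\[
N=(Y\times S^1)/(\conj,-1)
\]
has $h$-fixed datum $\cyl(\sigma)$. The reflection of $S^1$ induces an orientation reversing involution $\rho$ of $N$, which commutes with $h$.

\emph{Step 2: the links.} For $l\geq1$ let $\tau_l=(N\times S^{2l-1})/(h,-1)$, where $S^{2l-1}\subset\CC^l$. We claim that $(\tau_l,\rho)$ is special up to a negligible pair. Let $\kappa$ be the involution given by conjugation on $Y$ and on $S^{2l-1}$. It commutes with $\rho$.

If $l$ is odd, then $\kappa$ reverses the orientation, and its fixed set has constant dimension $\dim_\CC Y+l=\frac12\dim\tau_l$. The claim follows from (B3), (B4) and Lemma \ref{lem:negligible}.

If $l$ is even, then $\kappa\rho$ reverses the orientation. Its fixed datum is a trivial line times the fixed data of $(\conj,\conj)$ and of $(\id,\conj)$ on $(Y\times S^{2l-1})/(h,-1)$. Let $\sqrt h$ be a square root of $h$ in the circle, and let $J$ be a real $l\times l$ matrix with $J^2=-1$ and $J^t=-J$. The two involutions commute with the free involutions $(\sqrt h,i)$ and $(\sqrt h,J)$, respectively. So they bound equivariantly, and $(\tau_l,\rho)$ is negligible by Lemma \ref{lem:negligible}.

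\emph{Step 3: closing up.} Fix $l\geq0$. The $S^1$-manifold $S^1\times_{\pm1}(N\times D^{2l})$ has free boundary, classified by the $\rho$-invariant map $\tau_l\to\CP^{l-1}$. The preimages of linear subspaces are the $\tau_i$. So this boundary is bordant, compatibly with $\rho$ and through free manifolds, to $\bigsqcup_i\tau_i\times p_i$ for unitary free $S^1$-manifolds $p_i$. Let $Z$ be the union with this bordism. By Step 2 we can attach further free bordisms to get a manifold $Z'$ with unitary boundary $\sum a^{(i)}\times p_i$, where $a^{(i)}\in\cJ$.

On the other hand, the argument of Lemma \ref{lem:unitary} gives a closed $S^1$-manifold $z_0$ with a $1$-structure, with isotropy groups in $\{\pm1\}$, and with fixed datum induced from $b_0^l\sigma$. The $\{\pm1\}$-fixed data of $Z'$ and $\cyl(z_0)$ are bordant, as oriented data with unitary boundary. So $Z'-\cyl(z_0)$ is bordant to a free manifold. That is, it is a sum of products $\beta\times p$, where $\beta$ is oriented with unitary boundary and $p$ is a unitary free $S^1$-manifold.

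\emph{Step 4: multiplication.} Let $P=C\times S(U\oplus\CC^i_{y_2})$. Here $C$ is a product of complex manifolds with trivial action and of projective spaces $\mathbb P(\CC^{r+1}\oplus\CC_{\tilde\psi})$. The weights of $U$ are representatives as in Lemma \ref{lem:lifts} of characters other than $0$ and $\chi$. Then $z_0\times P\in F_H\Omega^1$. Let $\iota$ be the antipodal map of the sphere. The mapping cylinder of the free orientation reversing involution $\rho\iota$ of $Z\times P$ is an oriented almost free nullbordism of
\[
(Z\times P)\cup\bigsqcup_i\langle\tau_i,p_i\times P\rangle.
\]
By Step 3 and Proposition \ref{prop:cap} this gives $z_0\times P\in\cN$.

The leading term of $z_0\times P$ is $\pm b_0^l\mu\,\sigma\otimes y_1^{-1}y_2^{-i}$. Modulo $(y_1,y_2)$, the factor $\mu$ is the product of the contributions of $C$ and $U$. These contributions include the $b_{0,\psi}$ for $\psi\neq\chi$, polynomial generators of $\ZZ_{(2)}[a_1,a_2,\dots]$, and, for $r\geq1$, elements $b_{r,\psi}+(\text{terms involving only }a\text{'s and }b\text{'s of smaller index})$. Together with $b_0=b_{0,\chi}$ they generate $\cK_0$. The kernel of $y_1$ on $\cE$ is spanned by the $y_1^{-1}y_2^{-i}$. So the proposition follows by induction on $i$, using Lemma \ref{lem:trivial} for the terms with $e_{l,0}$.
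\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}

Let $z\in F_H\Omega^1$ satisfy $\cyl(z)\equiv[\partial M]$ modulo the image of $\capp$. Such a class exists for some $H$ by Lemma \ref{lem:cyl}. We show that its leading term is removable. Then $z$ can be replaced by a class in $F_{<H}\Omega^1$, and after finitely many steps by $0$. This gives $[\partial M]=0$ at the prime $2$, and hence in $\cA$.

We have $\Delta z\in\cJ\Omega^0$. So the component $\zeta\in\cK_1\otimes\cE$ of the leading term is a cycle. By Lemmas \ref{lem:trivial} and \ref{lem:algebra} and Proposition \ref{prop:tori}, it only remains to verify the hypothesis on $\pi(g_1)$ when $\Lambda_H\subset2\ZZ^2$. We ignore odd multiples in the notation.

Write $z=[Z]$. Let $B$ be a unitary bordism, with isotropy groups $\leq H$, from $\Delta Z$ to $\bigsqcup\tau_j\times P_j$, where the $\tau_j$ are special and the $P_j$ standard. Then $\partial M$ is almost freely bordant to
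\begin{equation}\label{eq:rep}
(Z\times I)\cup B\cup\bigsqcup\langle\tau_j,P_j\rangle .
\end{equation}

For a unitary $H$-datum $G$ without $T$-fixed points in its boundary, let $\loc(G)$ be the localization sum of the class $\mathbf c$. It is an infinite sum. However, $\Delta$ and $\pi$ preserve a multigrading whose pieces have finite rank over $\cO$, and we argue in one multidegree at a time. If $y_i$ is nilpotent in $H^*_{T/H}(\partial G;\ZZ)$, then $\loc(G)$ has coefficients in $\cO[\frac1{y_i}]$, because a power of $y_i$ times any class lifts to a relative class.

For a closed datum $N$ with free $T/H$-action put $N_{12}=N\times_{T/H}(D^2_{y_1}\times D^2_{y_2})$. Extend the bundles by pulling back their twists with $\CC_{-\tilde\psi}$ from $N/T$. Then $\partial N_{12}=N_1\cup_NN_2$, where $N_i$ is the part on which the $i$th disc coordinate has modulus one. The class $y_i$ vanishes on $N_i$. Expanding the inverse Euler classes of the two normal line bundles of the fixed set $N/T$ shows that $\loc(N_{12})$ maps to the leading term of $N$, up to a universal sign. So we can take for $w$ the $\cK_1$-component of $\loc(Z^H_{12})$.

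For $i=1,2$ consider the closed odd-dimensional unitary datum
\[
C_i=B^H\cup\Delta(Z^H_i)\cup\bigsqcup\tau_j\times(P_j^H)_i ,
\]
on which $y_i$ is nilpotent. By (B1) we can write $C_1=\partial G$. Then $C_2$ bounds the union of $G$, $\Delta(Z^H_{12})$ and the $\tau_j\times(P_j^H)_{12}$. The last pieces have vanishing localization sum, since $\tau_j\in\cJ$. Hence we can take $g_1=\pm\loc(G)$.

There is also an oriented nullbordism $G'$ of $C_1$ with $I(G')=I_{\Lambda_H}(\Gamma)$. Start with the $H$-datum of the union of $M$ and the bordism to \eqref{eq:rep}, and attach $Z_1^H\times I$. By admissibility, $\langle\tau_j,P_j\rangle$ is bordant to $\tau_j\times\hat P_j$ through a manifold of the form $\tau_j\tx X$, where $\hat P_j$ is a disc bundle filling. By (B1), $\tau_j\times\hat P_j^H$ is bordant to $\tau_j\times(P_j^H)_1$ through a product with $\tau_j$. Attach the $H$-data of these bordisms as well. They have orientation reversing equivariant involutions, so they do not contribute to $I$.

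Proposition \ref{prop:necessary}, applied to $G\cup-G'$, shows that $I(G)$ is integral. Up to a unitriangular substitution over $\cO'$, the series $I(G)$ is $\pi(\loc(G))$. So $\pi(g_1)$ has coefficients in $\cO'$. \qed

\section{Removing the odd cohomology}\label{sec:formal}

\begin{thm}\label{thm:formal}
If $\partial M$ bounds an oriented almost free $T$-manifold, then $\Gamma$ is the GKM graph of a rational GKM manifold.
\end{thm}

By Lemma \ref{lem:filling} we need a filling whose orbit space has cohomology $H^{even}(Q)$. The isotropy strata can have small codimension, so surgery on the free stratum alone is not enough. We proceed as follows.
\begin{enumerate}
\item We embed a filling in a large manifold $E$ whose strata approximate classifying spaces.
\item We lift $Q\to E/T$ to a space $Y$ with $H^*(Y)=H^{even}(Q)$.
\item After adding isolated singular orbits, we find a filling over $Y$ whose intersection form is hyperbolic modulo its radical.
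\item We do surgery on all strata.
\end{enumerate}
In this section $T$-manifolds are compact, oriented, almost free, and effective on every component. A subscript $\QQ$ denotes rationalization.

\subsection{Strata and framed submanifolds}

Let $E$ be such a manifold and $B=E/T$. For a type $\sigma=(H,V)$ let $B_\sigma\subset B$ be the stratum of this type. It is a manifold of codimension $c=\dim V$. Its preimage has a tubular neighbourhood which is a bundle over $B_\sigma$ with fibre $T\times_HV$ and structure group $G_\sigma=T\times_HO(V)^H$. Let $\QQ^w$ be the orientation system of the normal bundle.

As $T$ preserves the orientation, $\det V$ is trivial. So $c\neq1$, and the multiplicities of the real characters in $V$ all have the parity of $c$. If $c$ is odd, then $H^*(BG_\sigma;\QQ^w)=0$, because the central element $-1$ reverses the orientation of $V$. If $c$ is even, then $V$ is complex, and $H^*(BG_\sigma;\QQ^w)$ embeds in the cohomology of the classifying space of a maximal torus.

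Let $Y\to B$ be a fibration. A \emph{framed manifold over $Y$} is a compact invariant submanifold $P\subset\mathring E\times\RR^\infty$ with an invariant normal framing and a lift of $P/T\to B$ to $Y$. Such a $P$ is transverse to all strata. We obtain bordism groups $\Omega_k^{fr}(Y)$, where $k=\dim P/T$. We also obtain relative groups $\Omega^{fr}_k(B,Y)$, in which only the boundary is lifted.

\begin{lem}\label{lem:framed}
\begin{enumerate}
\item A compactly supported framed bordism over $Y$ of the stratum $P_\sigma/T$ in $B_\sigma\times\RR^\infty$ extends to a framed bordism of $P$ over $Y$. The extension changes only this stratum and strata of smaller codimension.
\item The group $\Omega_k^{fr}(B)$ is finitely generated, and $\Omega_k^{fr}(B)\otimes\QQ=H_k(B)$.
\item If the fibres of $Y\to B$ are $\ZZ_p$-acyclic for all primes $p$, then the fundamental class gives an isomorphism $\Omega^{fr}_k(B,Y)\cong H_k(B,Y)$.
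\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the given bordism, with collars. After an isotopy, $P$ is a union of fibres of the tubular neighbourhood near the support of $Z$. Let $\mathrm{pr}$ be the projection of the tube to $B_\sigma\times\RR^\infty$. Let $\kappa$ be a cut-off function that equals $1$ near $0$ and has $\kappa'<0$ wherever $0<\kappa<1$. The map $(v,t)\mapsto(\mathrm{pr}(v),t\kappa(|v|))$ is transverse to $Z$, and the preimage of $Z$ is the required bordism. The lifts are transported along the radii. This proves (i).

Now add the strata to $B$ in the order of increasing codimension. By (i) we get Conner--Floyd exact sequences. Their third terms are the homotopy groups of the Thom spectra of $-TB_\sigma$, or in the relative case of the cofibres of the maps between the Thom spectra over $Y|_{B_\sigma}$ and $B_\sigma$. Fundamental classes map these sequences to the Thom--Gysin sequences in rational homology. On the third terms this is the Hurewicz map. It is a rational isomorphism, and in case (iii) the cofibres are rational spectra. The five lemma completes the proof.
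\end{proof}

\subsection{The ambient manifold}

A \emph{model} is a faithful representation $U=\CC_{u_1}\oplus\dots\oplus\CC_{u_m}$ of a closed one-dimensional subgroup $K\subset T$, such that all $\ker u_j$ are finite. The representations $U_e$ of $K_e$ are examples. Let $H_U\subset K$ be the finite group generated by the $\ker u_j$. A type is \emph{visible} in $U$ if it is the type of a coordinate vector in $T\times_KS(U)$.

Fix a connected filling $P_0$ of $\partial M$. We may assume that no type with $c=d$ occurs in it. Indeed, such a type belongs to isolated orbits, and by Lemma \ref{lem:unitary} (i) their links $T\times_HS(V)$ bound without new types.

\begin{lem}\label{lem:models}
There is a finite set $\cU$ of models, containing all $U_e$, with the following property. Every type of even codimension that occurs in $P_0$, or in $T\times_KS(U)$ for some $U\in\cU$, is visible in a member of $\cU$.
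\end{lem}

\begin{proof}
Let $(H,V)$ be a type with $c<d$ even. Choose a basis $y_1,y_2$ of $\Lambda_H$ and put $K=\ker y_1$. Extend the weights of $V$ to characters $\theta y_2+\theta'y_1$ with $0<\theta\leq1$, and add copies of $y_2$ until there are $m$ weights. The type is visible in this model, and all isotropy groups of its unit sphere have order at most $|H|$. There are finitely many types of bounded order, so the process of adding models terminates.
\end{proof}

Put $r=2d$. For $U\in\cU$, the torus $\TT_U=T\times_{H_U}T^m$ acts on $\cV_U=T\times_{H_U}U$. Choose a principal $\TT_U$-bundle $\mathbb S_U\to\mathbb B_U$ with $r$-connected total space over a compact parallelizable manifold. Put $\mathcal D_U=\mathbb S_U\times_{\TT_U}D(\cV_U)$. The space $\mathcal D_U/T\simeq\mathbb B_U$ approximates $B\TT_U$.

The coordinate hyperplanes give $\partial M$ and the $\mathcal D_U$ an additional structure, which we call a \emph{cross}. This is a closed invariant subset that is locally $\{z_1\cdots z_k=0\}\subset T\times_H(\CC^k\times\RR^a)$. Here $H$ acts on $\CC^k$ by characters $\chi_1,\dots,\chi_k$, which may be trivial, and acts trivially on $\RR^a$. We call $\tau=(H;\chi_1,\dots,\chi_k)$ the \emph{fine type} of the central orbit. It depends on a numbering and coorientation of the $k$ local branches. Let $W_\tau$ be the group of signed permutations fixing $\tau$. The fine strata have tubular neighbourhoods compatible with the cross, since the connections for which all branches are totally geodesic can be patched. Their structure groups $G_\tau$ are extensions of $W_\tau$ by $T\times_HT^k$.

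\begin{lem}\label{lem:universal}
For every $T$-manifold $E'$, some product $E'\times D^N$ lies in a $T$-manifold $E$ of the same dimension and with the same types, such that all maps
\[
B_\sigma\longrightarrow BG_\sigma\times BSO
\]
are $r$-connected. They classify the tubular neighbourhood and the oriented bundle $TB_\sigma\oplus\det$. The same holds for manifolds with a cross and their fine strata.
\end{lem}

\begin{proof}
Treat the strata in the order of decreasing codimension. The map for $\sigma$ becomes $r$-connected after attaching finitely many cells. After multiplying by a disc, an attaching sphere can be embedded in $\partial B_\sigma$. Its nullhomotopy in $BG_\sigma\times BSO$ frames it and trivializes the tube over it. So we can attach a handle $D^j\times D^l\times(T\times_HD(V))$. This attaches the cell to $B_\sigma$. Otherwise it only changes strata of smaller codimension, and it creates no new types.
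\end{proof}

Apply the version with crosses to the disjoint union of $\partial M$ and the $\mathcal D_U$, multiplied by discs so as to have equal dimensions. Call the result $E_0$, and put $B_0=E_0/T$. Attach the product of $P_0$ and a disc to $E_0\times I$, along the copy of $\partial M$ in $E_0\times\{1\}$. Apply the version without crosses and call the result $E$. From now on $B=E/T$. The manifolds $P_0$ and $\mathcal D_U$ are framed in $E$. The spaces $B_0$ and $B$ are simply-connected, because their open strata are.

\begin{lem}\label{lem:span}
The images of the groups $H_d(\mathcal D_U/T)$ span $H_d(B)$.
\end{lem}

\begin{proof}
Let $0\neq\phi\in H^d(B)$. Add the strata in the order of increasing codimension, and let $\sigma=(H,V)$ be the first step at which $\phi$ is nonzero. By the Thom--Gysin sequence, $\phi|_{B_\sigma}$ is the product of the Euler class of $V$ and a nonzero class $\phi'\in H^{d-c}(B_\sigma;\QQ^w)$. In particular $c$ is even. If $c=d$, then $\sigma=(H_U,U)$ for some $U\in\cU$, and $\phi$ is nonzero on the zero section of $\mathcal D_U$.

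Otherwise $d-c=2s$ with $s\geq1$, and $\sigma$ is the type of a coordinate vector of some $U\in\cU$. The $\TT_U$-orbit of this vector defines a subbundle of $\mathcal D_U$ inside the stratum. In the relevant degrees its orbit space has the cohomology $\QQ[x_1,x_2,t_1,\dots,t_{m-1}]$. Here $c/2$ of the $t_i$ are the roots of $V$, and the other $s-1$ are the roots of $TB_\sigma$. The class $\phi'$ involves only the Pontryagin classes $p_i(TB_\sigma)$ with $2i\leq s$, hence with $i\leq s-1$. They remain algebraically independent on the subbundle, so $\phi$ is nonzero there.
\end{proof}

\subsection{A rational model for the filling}

The next proof extends the usual argument for the formality of Davis--Januszkiewicz spaces, cf.\ \cite{NR}. We use Sullivan's polynomial forms $A_{PL}$ and spatial realization \cite{Sullivan}.

\begin{prop}\label{prop:factor}
Up to homotopy, $Q\to B_\QQ$ factors through a simply-connected rational space $Y_0$ whose cohomology maps isomorphically onto $H^{even}(Q)$.
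\end{prop}

\begin{proof}
\emph{Step 1: a model of $B_0$.} For a fine type $\tau$ let $\partial_j\tau$ be the fine type $(\ker\chi_j;(\chi_i)_{i\neq j})$. Let $S_0$ be the algebra of families of polynomials $\phi_\tau\in\QQ[t_1,\dots,t_k]$, indexed by the fine types of $E_0$, that are equivariant under signed permutations and satisfy $\phi_\tau|_{t_j=0}=\phi_{\partial_j\tau}$. Put $S=S_0[x_1,x_2,p_1,p_2,\dots]$, with zero differential.

Decompose $Q$ into the pieces $Q_v=(\partial M\cap M_v)/T$, which meet along the spaces $Q_e=S(U_e)/K_e$. Take a fine triangulation of $B_0$ that is compatible with these pieces and with the fine strata, and subdivide it barycentrically. Then each simplex has a vertex lying on all local branches that meet the simplex. We assign to the simplex the fine type of this vertex.

The pairs consisting of a simplex and a cooriented branch meeting it form, together with a base point, a complex. This complex is a Thom space for the normal bundle of the cooriented branches. Represent its Thom class by a closed polynomial $2$-form that changes sign when the coorientation is reversed. On a simplex of type $\tau$ we obtain forms $\theta_1,\dots,\theta_k$, and $\theta_j$ vanishes on the faces that miss the $j$th branch. So the forms $\phi_\tau(\theta_1,\dots,\theta_k)$ fit together. Choose also closed forms $\xi_1,\xi_2$ representing $x_1,x_2\in H^2_T(E_0)=H^2(B_0)$, and closed forms representing the equivariant Pontryagin classes of $E_0$. We obtain a morphism
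\[
\Phi\colon S\longrightarrow A_{PL}(B_0).
\]

It induces an isomorphism in cohomology in degrees $<r$. To see this, filter both sides by the number $k$ of branches. Compatible polynomials on the coordinate hyperplanes extend to a polynomial, and the extension can be averaged over $W_\tau$. So the graded pieces of $S$ are the spaces $(t_1\cdots t_k\,\QQ[t,x,p])^{W_\tau}$. By Lemma \ref{lem:universal}, $\Phi$ maps them isomorphically, in this range, to the cohomology of the Thom spaces of the fine strata.

\emph{Step 2: a second morphism on $Q$.} The class $\alpha(e)$ vanishes on $Q_e$, and the $Q_e$ are disjoint. So we can choose the forms $\xi$ such that $\alpha(e)(\xi)|_{Q_e}=0$ for all $e$. Sending $(p_v)\in A$ to the form given by $p_v(\xi)$ on $Q_v$ then defines a morphism
\[
\Psi\colon A/A^{\geq d}\longrightarrow A_{PL}(Q).
\]
As $H^{odd}(Q_e)=0$, even classes of $Q$ are detected on the $Q_v$. So $\Psi$ induces the isomorphism of Lemma \ref{lem:filling}. We choose the Pontryagin forms such that their restrictions to $Q$ lie in the image of $\Psi$.

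\emph{Step 3: a homotopy.} On $Q_v$ the branches are the hyperplanes $z_f=0$. Their forms $\theta_{v,f}$ represent $\alpha(f)$, so $\theta_{v,f}=\alpha(f)(\xi)+d\eta_{v,f}$. On $Q_e$, for $e$ from $v$ to $w$, the forms $\eta_{v,e}$, $\eta_{w,e}$ and $\eta_{w,\nabla_ef}-\varepsilon_f\eta_{v,f}$ are closed, hence exact. After adding exact forms to the $\eta$'s we may assume that they vanish. Put
\[
\Theta_{v,f}=\alpha(f)(\xi)+d(u\,\eta_{v,f})\in A_{PL}(Q_v)\otimes\Lambda(u,du).
\]
The fine type $\tau(v,e)=(H_{U_e};(\alpha(f))_{f\neq e})$ occurs in $\mathcal D_{U_e}$. For $\phi\in S_0$ and fixed $v$, the polynomials $\phi_{\tau(v,e)}$ on the hyperplanes $t_e=0$ agree on their pairwise intersections, because $H_{U_e}\supset\ker\alpha(e)\cap\ker\alpha(f)$. So they extend to a polynomial $\phi_v$ in the $t_f$, which is unique modulo $\prod_ft_f$. A product of $n$ of the forms $\Theta_{v,f}$ has degree $d+2$ and therefore vanishes. Thus the forms $\phi_v(\Theta_v)$ are well defined and multiplicative in $\phi$, and they agree on the $Q_e$.

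Keeping the forms for $x_i$ and $p_i$ constant, we obtain a homotopy of morphisms $S\to A_{PL}(Q)$. At $u=1$ it is $\Phi|_Q$. At $u=0$ it factors through $\Psi$, by means of $\phi\mapsto(\phi_v(\alpha))_v\in A/A^{\geq d}$.

Let $Y_0$ and $\langle S\rangle$ be the spatial realizations of $A/A^{\geq d}$ and $S$. We have shown that $Q\to B_0\to\langle S\rangle$ factors through $Y_0$. The map $(B_0)_\QQ\to\langle S\rangle$ is $(r-1)$-connected, and $Y_0$ and $Q$ have no rational homology above degree $d$. So the factorization lifts to $(B_0)_\QQ$.
\end{proof}

Make $Y_0\to B_\QQ$ a fibration, and let $Y\to B$ be its pullback. Then $Q$ lifts to $Y$, and $H^*(Y)=H^{even}(Q)$. The fibre is connected and simple, and its homotopy groups are $\QQ$-vector spaces. The group $\pi_1(Y)$ is a quotient of $\pi_2(B)\otimes\QQ/\ZZ$. Since $H_d(Y_0)=H_{d-1}(Y_0)=0$, Lemma \ref{lem:framed} (iii) gives
\begin{equation}\label{eq:obstruction}
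\Omega_d^{fr}(B,Y)\cong H_d(B_\QQ,Y_0)\cong H_d(B).
\end{equation}

\subsection{Isolated singular orbits}

A \emph{conical cycle} consists of the following. First, a framed manifold $C$ over $B$ with $\dim C/T=d$, whose boundary components have the form $T\times_HS(V)$ with $H$ finite. Let $\hat C$ be the closed $T$-manifold obtained by attaching the $T\times_HD(V)$. Second, an extension $\hat C/T\to B_\QQ$ of the given map on $C/T$. A conical cycle has a class $[\hat C]\in H_d(B)$. For even $m$ it also has a Witt class $w(\hat C)\in W(\QQ)$, that of the intersection form of $\hat C/T$. The pairs $([\hat C],w(\hat C))$ form a group.

\begin{prop}\label{prop:conical}
Every class of $H_d(B)$ is represented by a conical cycle. For even $m$ the Witt class can be prescribed as well.
\end{prop}

\begin{proof}
Fix $U\in\cU$ and drop it from the indices. By Lemma \ref{lem:span} it suffices for the first claim to realize $H_d(\mathbb B)=H_d(B\TT)$ by conical cycles in $\mathcal D$. Let $R\subset H_d(B\TT)$ be the subgroup that is realized. We work in the bundle $\mathcal D'=\mathbb S\times_\TT S(\cV)$, embedded in $\mathcal D$ with radius $\frac12$. Its orbit space has no odd cohomology in degrees $<r$. So $\Omega_{d-1}^{fr}(\mathcal D'/T)$ is finite, say of order $N$.

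Let $o_j$ be the order of $u_j|_{H_U}$. After normalization, $z\mapsto(z_j^{o_j})_j$ defines a map $S(\cV)/T\to S^{d-1}$ of some degree $\delta\neq0$. It is equivariant if $\TT$ acts on $S^{d-1}$ by suitable characters $\psi_1,\dots,\psi_m$. Consider the circle
\[
\lambda_0\colon K/H_U\longrightarrow\TT,\qquad k\longmapsto[k^{-1},u(k)].
\]
Its compositions with all $\psi_j$ and with $\TT\to T/H_U$ are injective. Let $p$ be a prime, and let $\lambda\colon S^1\to\TT$ be a homomorphism congruent to $\lambda_0$ modulo $p$. Then all these maps are also injective on $Z=\lambda(\ZZ_{p^k})$, for every $k$. Hence $Z$ acts freely on $S^{d-1}$ and on $T/H_U$. It follows that $L=S(\cV)/Z$ has the form $T\times_{H'}S(V')$.

Choose a smooth $Z$-map $S^{d-1}\to\mathbb S$. The graph of the composition $S(\cV)\to\mathbb S$ embeds $L$ in $\mathbb S\times_ZS(\cV)$. The normal bundle is trivial, since $\mathbb S$ is invariantly parallelizable. Moreover $\mathbb S\times_ZS(\cV)$ is the pullback to $\mathcal D'$ of the principal bundle $\mathbb S/Z\to\mathbb B$, so it has a framed embedding in $\mathcal D'\times\RR^\infty$. Thus $L$ is framed, and $N$ copies of $L$ bound a framed manifold $C$ over $\mathcal D'/T$. As $H^2(L/T)=0$, the map $C/T\to\mathbb B_\QQ$ extends over the cones. So $C$ is a conical cycle.

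The map $L/T\to B\TT$ factors through the lens space $S^{d-1}/Z$, so $C/T$ has an integral class in $H_d(B\TT,BZ;\ZZ)$. The boundary of this class is $N\delta$ times a generator of $H_{d-1}(BZ;\ZZ)=\ZZ_{p^k}$. The group $H_d(BS^1,B\ZZ_{p^k};\ZZ)$ is generated by $p^{-k}[\CP^m]$. Therefore
\[
[\hat C]\equiv\frac{N\delta a}{p^k}\,\lambda_*[\CP^m]\mod H_d(B\TT;\ZZ)
\]
for some integer $a$ prime to $p$. For fixed $p$ the classes $\lambda_*[\CP^m]$ span $H_d(B\TT)$, because a polynomial that vanishes on a coset of a subgroup of finite index is zero. Varying $k$, $\lambda$ and $p$, we get $R+H_d(B\TT;\ZZ)=H_d(B\TT)$. So $H_d(B\TT)/R$ is finitely generated and divisible, hence zero.

Now let $m$ be even. Consider the free $T$-manifold $T\times_{S^1}(S^{d-1}\times D^2)$, where $S^1$ acts on $D^2$ with weight $l\geq1$. Its orbit space is a disc bundle over $\CP^{m-1}$, with lens space boundary and intersection form $\langle\pm l\rangle$. The free stratum of $B$ approximates $BT\times BSO$, which is rationally a product of even Eilenberg--MacLane spaces. So the manifold has a framed embedding in the free part of $E\times\RR^\infty$, and the map to $B_\QQ$ extends over the cone. Thus every Witt class occurs.

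The cokernel of $([\hat C],w(\hat C))$ in $H_d(B)\oplus W(\QQ)$ is therefore a quotient of both summands. It is divisible, so it is also a quotient of $4W(\QQ)\cong\ZZ$. Hence it vanishes.
\end{proof}

For a compact oriented rational homology $d$-manifold $W$ and even $m$, let $w(W)$ be the Witt class of the intersection form on $H_m(W)$ modulo its radical. The radical is the image of $H_m(\partial W)$. By Novikov additivity, $w(W)$ is invariant under bordism relative to the boundary.

\begin{cor}\label{cor:over}
There is a framed manifold $P$ over $Y$ whose boundary consists of $\partial M$, with the given lift, and of manifolds $T\times_HS(V)$. For even $m$ we can achieve $w(P/T)=0$.
\end{cor}

\begin{proof}
Let $C$ be a conical cycle. The maps from its cones to $B_\QQ$ lift to $Y_0$, and this lifts $\partial C/T$ to $Y$. The resulting element of $\Omega^{fr}_d(B,Y)$ corresponds to $[\hat C]$ under \eqref{eq:obstruction}. Choose $C$ such that $P_0\sqcup C$ is zero in this group and, for even $m$, has Witt class zero. Then $P_0\sqcup C$ is bordant relative to its boundary to a framed manifold over $Y$.
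\end{proof}

\subsection{Surgery}

We now prove Theorem \ref{thm:formal}. Let $P$ be as in Corollary \ref{cor:over} and put $W=P/T$.

\emph{Step 1: a target of finite type.} We attach cells to $W$, finitely many in each dimension, and extend the map to $Y$. First make the space connected, and make its fundamental group equal to its image in $\pi_1(Y)$, which is finite abelian. Then kill the relative rational homotopy groups one after the other. We obtain $W\to Y'\to Y$, where the second map is an isomorphism on $\pi_k\otimes\QQ$ for $k\geq2$. The universal cover of $Y'$ is then rationally equivalent to $Y_0$, and its rational homology surjects onto that of $Y'$. So $Y'\to Y$ is a rational homology equivalence.

Make $Y'\to B$ a fibration. Its fibre has finitely generated homotopy groups and nilpotent fundamental group. So the parts $Y'_\sigma$ over the strata have the homotopy type of complexes with finite skeleta. We denote free strata by a superscript $\circ$. As $B^\circ$ is simply-connected, $\pi_1(Y'^\circ)$ is finitely generated and nilpotent.

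\emph{Step 2: below the middle dimension.} Each $W_\sigma\to Y'_\sigma$ is a normal map, and $\dim W_\sigma=2m-c$. A normal map from a manifold of dimension at least $2k$ can be made $k$-connected by finitely many surgeries in the interior \cite[Theorem 1.2]{Wall}. Treat the strata in the order of decreasing codimension, and extend the surgeries by Lemma \ref{lem:framed} (i). In this way we make $W_\sigma\to Y'_\sigma$ $(m+1-c)$-connected for $2\leq c\leq m+1$, and $W^\circ\to Y'^\circ$ $m$-connected. This is possible because $2(m+1-c)\leq2m-c$ for $c\geq2$.

In the Thom--Gysin sequences for the pair $(Y',W)$, a singular stratum contributes the group $H_{k-c}(Y'_\sigma,W_\sigma;\QQ^w)$ in degree $k$. This group vanishes for $k\leq m+1$. Hence
\[
H_k(Y'^\circ,W^\circ)\longrightarrow H_k(Y',W)
\]
is surjective for $k\leq m+1$. In particular $H_k(W)\cong H_k(Y')$ for $k<m$. By the Hurewicz theorem, the kernel of $H_m(W)\to H_m(Y')$ is spanned by boundaries of elements of $\pi_{m+1}(Y'^\circ,W^\circ)$. Such a boundary is represented by an immersed sphere in $W^\circ$ with trivial normal bundle \cite[Theorem 1.1]{Wall}. Since $H_m(Q)\to H_m(Y')$ is surjective, these spheres span $H_m(W)$ modulo the radical.

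Now fill the additional boundary components with the manifolds $T\times_HD(V)$. This does not change $H_k(W)$ for $k\leq m$. We have $\partial W=Q$, and
\begin{equation}\label{eq:low}
H^k(W)\xrightarrow{\ \cong\ }H^k(Q)\ \text{ for even }k<m,\qquad H^k(W)=0\ \text{ for odd }k<m.
\end{equation}
The space $Y'$ is no longer needed.

\emph{Step 3: the middle dimension.} Modulo its radical, the intersection form is skew-symmetric or has Witt class zero. So it has a Lagrangian subspace. Choose framed immersed spheres $s_1,\dots,s_l$ in $W^\circ$ that represent a basis of it.

Let $W'$ be the union of the interior strata of codimension $0$ and $2$. Using the normal coordinate $z^{|H|}$ along the latter, we make $W'$ a smooth manifold with smooth orbit map. The singular orbits form a submanifold $\Sigma\subset W'$ of codimension $2$. The group $\pi=\pi_1(W')$ is a quotient of $\pi_1(W^\circ)$, and $H_1(W')=H_1(W)=0$. Being finitely generated and nilpotent, $\pi$ is therefore finite.

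Let $\lambda$ and $\mu$ be the intersection and self-intersection forms of $W'$ over $\ZZ\pi$ \cite[Theorem 5.2]{Wall}. Put $\nu=\sum_{g\in\pi}g$. The spheres $s_i\nu$ can be formed by connected sums inside $W^\circ$. They represent $|\pi|s_i$ in homology, and
\[
\lambda(s_i\nu,s_j\nu)=|\pi|\,(s_i\cdot s_j)\,\nu=0 .
\]
For a framed sphere $s$ with $\lambda(s,s)=0$ we have $4\mu(s)=\mu(2s)=2\mu(s)$, and so $\mu(2s)=0$. As $m\geq3$, the spheres $2s_i\nu$ are regularly homotopic in $W'$ to the cores of disjoint embeddings $e_i\colon S^m\times D^m\to W'$.

These embeddings may meet $\Sigma$, but they are homotopic to maps that do not. By homotopy extension there is a smooth map $f\colon W'\to W'$ such that all $f\circ e_i$ avoid $\Sigma$. We can choose $f$ transverse to $\Sigma$ and equal to the identity outside a compact set. Then $f$ is transverse to the orbit map, and we replace the part of $P$ over $W'$ by its pullback under $f$. The result is again an oriented almost free $T$-manifold with boundary $\partial M$ and orbit space $W$. Over the images of the $e_i$ it is now a principal bundle, which is trivial because $m\geq3$. Replace each $S^m\times D^m\times T$ by $D^{m+1}\times S^{m-1}\times T$.

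The classes of the $e_i$ are independent modulo the radical. So these surgeries do not change the homology below degree $m$, and \eqref{eq:low} still holds. If $L$ is the span of these classes, then the new middle homology is $L^\perp/L$. Its intersection form is zero.

\emph{Step 4: conclusion.} The map $H^k(W,Q)\to H^k(W)$ now vanishes in all degrees. For $k<m$ this follows from \eqref{eq:low}, for $k>m$ by duality, and for $k=m$ from Step 3. So $H^*(W)$ embeds in $H^*(Q)$. The image is its own annihilator under the Poincar\'e pairing of $Q$, which pairs the degrees $k$ and $2m-1-k$. In degrees $<m$ the image agrees with $H^{even}(Q)$. Hence it does so in all degrees, and Lemma \ref{lem:filling} applies. \qed

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:odd}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{prop:necessary}. Assume (iii). Then $\Gamma$ is orientable, and all $I_\Lambda(\Gamma)$ are integral by Proposition \ref{prop:finite}. Theorems \ref{thm:closed} and \ref{thm:formal} give (i). Under the assumption of Corollary \ref{cor:odd}, no subgroup of $2\ZZ^2$ contains two adjacent labels, so the integrality condition is empty.
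\end{proof}

\begin{thebibliography}{99}

\bibitem{Comezana} G.~Comeza\~na, \emph{Calculations in complex equivariant bordism}, Chapter XXVIII in: J.~P.~May, Equivariant homotopy and cohomology theory, CBMS Regional Conf. Ser. in Math. 91, Amer. Math. Soc., 1996.

\bibitem{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

\bibitem{CF} P.~E.~Conner and E.~E.~Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{CF2} P.~E.~Conner and E.~E.~Floyd, \emph{Maps of odd period}, Ann. of Math. 84 (1966), 132--156.

\bibitem{GKWZ} O.~Goertsches, P.~Konstantis, N.~Wardenski and L.~Zoller, \emph{On GKM fiber bundles and realizability with full flag fibers}, arXiv:2504.15662.

\bibitem{GKZ} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{The GKM correspondence in dimension 6}, arXiv:2210.01856.

\bibitem{GKZsw} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{On the Stiefel--Whitney classes of GKM manifolds}, arXiv:2401.00528.

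\bibitem{GKZo} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{On orientability, Poincar\'e duality, and connectivity of GKM graphs}, arXiv:2608.26999.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem{GZ} V.~Guillemin and C.~Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. 107 (2001), 283--349.

\bibitem{Kazarian} M.~Kazarian, \emph{Characteristic classes of singularity theory}, in: The Arnold--Gelfand mathematical seminars, Birkh\"auser, 1997, 325--340.

\bibitem{KS} C.~Kosniowski and R.~E.~Stong, \emph{Involutions and characteristic numbers}, Topology 17 (1978), 309--330.

\bibitem{Kreck} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

\bibitem{Loeffler} P.~L\"offler, \emph{Bordismengruppen unit\"arer Torusmannigfaltigkeiten}, Manuscripta Math. 12 (1974), 307--327.

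\bibitem{Milnor} J.~Milnor, \emph{On the Stiefel--Whitney numbers of complex manifolds and of spin manifolds}, Topology 3 (1965), 223--230.

\bibitem{NR} D.~Notbohm and N.~Ray, \emph{On Davis--Januszkiewicz homotopy types I; formality and rationalisation}, Algebr. Geom. Topol. 5 (2005), 31--51.

\bibitem{Ossa} E.~Ossa, \emph{Fixpunktfreie $S^1$-Aktionen}, Math. Ann. 186 (1970), 45--52.

\bibitem{Rosenzweig} H.~L.~Rosenzweig, \emph{Bordism of involutions on manifolds}, Illinois J. Math. 16 (1972), 1--10.

\bibitem{Sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{Wall} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, 2nd ed., Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\bibitem{Zoller} L.~Zoller, \emph{Torus equivariant algebraic models and compact realization}, arXiv:2106.00363.

\end{thebibliography}
\end{document}
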